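\documentclass{amsart}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\E{\mathbb E\,}
\def\P{\mathbb P}
\def\Z{\mathbb Z}
\def\Var{\operatorname{Var}}
\def\e{\varepsilon}
\def\t{\vartheta}
\def\s{\sigma}
\def\one{\mathbf 1}

\title[Optimal error term in the local limit theorem]{The Optimal Error Term in the Approximate Local Limit Theorem for Independent Lattice Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Giuliano and Weber bounded the error in the local limit theorem for independent lattice variables in terms of the total Bernoulli part $\Theta$ and a Kolmogorov distance $H$. We prove, with explicit constants and on the whole lattice, the bound $10H/\sqrt\Theta+40H\log(1/H)/\Theta+3e^{-\Theta/35}$, and we show that each of the first two terms is necessary. In particular the error is $O(H/\sqrt\Theta)$ for $H\ge e^{-\sqrt\Theta}$, and the exponent $\sqrt\Theta$ has the right order. We also bound the error by a multiple of $\Lambda/\sqrt\Theta$, where $\Lambda$ is the truncated Lyapunov ratio, with the asymptotically best constant $\sqrt2/\pi$.
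\end{abstract}

\maketitle

\section{Introduction and Main Results.}

A lattice variable that charges two neighbouring sites contains a fair coin toss. The idea of isolating such coins goes back to Kolmogorov's work on concentration functions \cite{K}. McDonald \cite{M} and Davis and McDonald \cite{DM} used it to pass from the central limit theorem to the local one. Giuliano and Weber \cite{GW} turned this passage into an inequality with explicit parameters. Our purpose is to find the true order of the error in their inequality.

We first fix notation and review earlier work. Let $X_1,\dots,X_n$ be independent square integrable variables with values in the lattice $\{v_k=v_0+Dk:k\in\Z\}$. Let $S_n$ be their sum, $\mu_n$ its mean and $\s_n^2$ its variance. We study
$$\Delta_n=\sup_{\kappa\in nv_0+D\Z}\Big|\P\{S_n=\kappa\}-\frac{D}{\s_n\sqrt{2\pi}}\,e^{-(\kappa-\mu_n)^2/2\s_n^2}\Big|.$$
The local limit theorem is the assertion $\s_n\Delta_n\to0$. The smoothness of a summand is measured by
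$$\t_X=\sum_{k}\P\{X=v_k\}\wedge\P\{X=v_{k+1}\}.$$

For i.i.d.\ summands with maximal span and a third moment, $\Delta_n=O(1/n)$ \cite[Ch.~VII]{P}. For unequal summands, Mukhin \cite{Mu} stated a bound in terms of the Lyapunov ratio and an arithmetic characteristic. Stein's method gives the classical rate when $\sum\t_{X_j}$ and the sum of the third moments are both of order $\s_n^2$; see \cite{R} and the discussion in \cite{BRR}. Bounds with numerical constants were obtained by Fourier methods by Siripraparat and Neammanee \cite{SN} under third moments, and by Kammoo, Laipaporn and Neammanee \cite{KLN} under moments of lower order. R\"ollin and Ross \cite{RR} bound the local distance by a power, smaller than one, of the Kolmogorov distance of $S_n$, times a smoothness factor. Their method also covers dependent sums. A survey is \cite{SW}.

We now describe the setting of \cite{GW}. Choose $0\le\t_j\le\t_{X_j}$ and put $\Theta_n=\sum_j\t_j$. We always assume $\Theta_n>0$. As recalled in Section 2, we can write $X_j=V_j+D\e_jL_j$. Here the pairs $(V_j,\e_j)$ and the fair Bernoulli variables $L_j$ are all independent, and $\e_j$ is Bernoulli with mean $\t_j$. Averaging out the $L_j$ leaves $S_n'=\sum_j(V_j+D\e_j/2)$. With $\Phi$ the standard normal distribution function, set
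$$H_n=\sup_x\Big|\P\Big\{\frac{S_n'-\E S_n'}{\sqrt{\Var S_n'}}<x\Big\}-\Phi(x)\Big|.$$
The main result of Giuliano and Weber \cite[Theorem 1.7]{GW} says that for $0<h<1$,
\begin{equation}\label{gw}
\P\{S_n=\kappa\}\le\frac{1+h}{1-h}\,\frac{D\,e^{-\frac{(\kappa-\mu_n)^2}{2(1+h)\s_n^2}}}{\s_n\sqrt{2\pi}}+\frac{C_1}{\sqrt{(1-h)\Theta_n}}\Big(H_n+\frac1{(1-h)\Theta_n}\Big)+\rho_n(h),
\end{equation}
with a similar lower bound. Here $C_1$ is absolute and $\rho_n(h)=\P\{|\sum\e_j-\Theta_n|>h\Theta_n\}$. Choosing $h$, they obtain on a restricted range of $\kappa$ an error of order
\begin{equation}\label{gw2}
\frac{D}{\s_n}\sqrt{\frac{\log\Theta_n}{\Theta_n}}+\frac{H_n}{\sqrt{\Theta_n}}+\frac1{\Theta_n^{3/2}}.
\end{equation}
One would like to keep only the middle term, for all $\kappa$. We determine when this is possible. Throughout, $c$, $C$ and all implied constants are positive and absolute.

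\begin{theorem}\label{main}
We have
$$\Delta_n\le10\,\frac{H_n}{\sqrt{\Theta_n}}+40\,\frac{H_n\log(1/H_n)}{\Theta_n}+3e^{-\Theta_n/35}.$$
\end{theorem}

\begin{corollary}\label{cor}
We have
$$\Delta_n\le\frac{50}{\sqrt{\Theta_n}}\big(H_n+e^{-\sqrt{\Theta_n}}\big)+3e^{-\Theta_n/35}\le\frac{C}{\sqrt{\Theta_n}}\big(H_n+e^{-\sqrt{\Theta_n}}\big).$$
If $\s_n\le De^{\sqrt{\Theta_n}}$, then $\Delta_n\le CH_n/\sqrt{\Theta_n}$.
\end{corollary}

Thus, apart from the value of the constant, \eqref{gw} holds with $h=0$, without $\rho_n(h)$, and with $e^{-\sqrt{\Theta_n}}$ in place of $1/\Theta_n$. When $H_n\ge e^{-\Theta_n/35}$, the last term in Theorem \ref{main} is at most a constant times the sum of the other two. These two cannot be improved.

\begin{theorem}\label{opt}
Let $\theta\ge C$ and $e^{-\theta}\le\eta\le1$. There are independent integer valued variables, with $\t_j=\t_{X_j}>0$, such that $\Theta_n\asymp\theta$, $H_n\asymp\eta$ and
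$$\Delta_n\ge c\Big(\frac{\eta}{\sqrt\theta}+\frac{\eta\log(1/\eta)}{\theta}\Big).$$
\end{theorem}

Taking $\eta=e^{-K\sqrt\theta}$ with $K$ large, we see that $\Delta_n\le CH_n/\sqrt{\Theta_n}$ is false in general. Moreover, $e^{-\sqrt{\Theta_n}}$ in Corollary \ref{cor} cannot be replaced by $e^{-f(\Theta_n)}$ with $f(x)/\sqrt x\to\infty$.

Giuliano and Weber also give a version of \eqref{gw2} with a Lyapunov ratio in place of $H_n$ \cite[Corollary 1.10]{GW}. For that version we find the best constant. Let
$$\Lambda_n=\s_n^{-3}\sum_{j=1}^n\E(X_j-\E X_j)^2\min\big(|X_j-\E X_j|,\s_n\big),\qquad\gamma_n=\frac{\sqrt2\,\s_n\Lambda_n}{D\sqrt{\Theta_n}}.$$
Then $\Lambda_n\le1$. For centered summands $\Lambda_n$ is at most each of the ratios $\sum\E\psi(X_j)/\psi(\s_n)$ used in \cite{GW}, including the classical one with $\psi(x)=|x|^3$.

\begin{theorem}\label{mom}
We have
\begin{align}
\Delta_n&\le\Big(\frac{\sqrt2}{\pi}+C\Lambda_n^{2/3}+\frac{C}{1+\Theta_n}\Big)\frac{\Lambda_n}{\sqrt{\Theta_n}},\label{m1}\\
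\frac{\s_n}{D}\Delta_n&\le C\big(\Lambda_n+\gamma_ne^{-1/(5\gamma_n^2)}\big).\label{m2}
\end{align}
The constant $\sqrt2/\pi$ cannot be lowered, even for identically distributed summands.
\end{theorem}

The parameter $h$ appears in \eqref{gw} because the number of coins $\sum\e_j$ is random and depends on $S_n'$. We expand in this number and bound its covariance with functions of $S_n'$. The tool is Lemma \ref{key}, a one-sided estimate for second differences of the law of a sum, obtained from the chain rule for entropy. It is a discrete relative of the semiconvexity estimate of Li and Yau \cite{LY} for the heat equation. The proof of Theorem \ref{mom} uses level sets in the manner of Hal\'asz \cite{H}, and a bound for characteristic functions of the type due to Prawitz \cite{Pr}.

\section{Preliminaries.}

From now on $v_0=0$ and $D=1$, which is no restriction, and we drop the index $n$. We write $\phi=\Phi'$.

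\subsection{The Bernoulli component}
We recall the construction from \cite{DM,GW}. Let $f(k)=\P\{X=k\}$ and $0\le\t\le\t_X$. Put $\tau_k=(\t/\t_X)\,(f(k)\wedge f(k+1))$, or $\tau_k=0$ if $\t=0$, and define
$$\P\{V=k,\e=1\}=\tau_k,\qquad\P\{V=k,\e=0\}=f(k)-\tfrac12(\tau_{k-1}+\tau_k).$$
If $L$ is an independent fair Bernoulli variable, then $V+\e L$ has the law of $X$. Do this independently for each $j$, and put $\xi_j=V_j+\e_j/2$ and $B=\sum\e_j$. Then
$$S=S'+\sum_j\e_j(L_j-\tfrac12),\qquad S'=\sum_j\xi_j,\qquad\E S'=\mu,\qquad\s'^2:=\Var S'=\s^2-\Theta/4.$$
We have $\s'>0$, because $\t_X<1$ always, and $\xi_j$ is nonconstant when $0<\t_j<1$. Let $p(x)=\P\{S'=x\}$ for $x\in\frac12\Z$.

\begin{lemma}\label{easy}
We have $\Delta\le\Theta^{-1/2}$ and $p(x)\le2H$. If $H\le1/10$, then $1/\s'\le11H$.
\end{lemma}

\begin{proof}
For $|t|\le\pi$,
\begin{equation}\label{cf}
|\E e^{itX_j}|\le1-\t_j(1-\cos(t/2))\le1-\t_jt^2/\pi^2.
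\end{equation}
Fourier inversion gives $\P\{S=k\}\le\sqrt\pi/(2\sqrt\Theta)$. Also $(\s\sqrt{2\pi})^{-1}\le\sqrt{2/(\pi\Theta)}$. This proves the first claim. The second holds because $\Phi$ is continuous.

The distribution function of $S'$ is constant on an open interval of length $1/2$ whose closure contains $\mu$. Hence $2H\ge\Phi(y)-1/2$ with $y=1/(2\s')$. If $H\le1/10$, then $y\le0.53$, and so $\Phi(y)-1/2\ge\phi(0)y(1-y^2/6)\ge0.38y$.
\end{proof}

We use Bernstein's inequality in the form \cite[Theorem 2.3]{McD}
\begin{equation}\label{bern}
\P\{|B-\Theta|>y\}\le2\exp\Big(-\frac{y^2}{2(\Theta+y/3)}\Big).
\end{equation}
For an integer $b\ge0$ let $P_b(x)=\P\{\sum_{i\le b}(L_i-\frac12)=x\}$. For real $b>0$ let $g_b(x)=\sqrt{2/(\pi b)}\,e^{-2x^2/b}$.

\begin{lemma}\label{bin}
For integers $b\ge1$ and $x\in\Z+b/2$, we have $|P_b(x)-g_b(x)|\le\min(0.4\,b^{-3/2},e^{-2x^2/b})$.
\end{lemma}

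\begin{proof}
Since $0\le\cos^b(t/2)\le e^{-bt^2/8}$ on $[-\pi,\pi]$, inversion gives $|P_b(x)-g_b(x)|\le g_b(0)-W_b$, where $W_b=\frac1{2\pi}\int_{-\pi}^\pi\cos^b(t/2)\,dt$. By Wallis' identity, $W_b^2\ge W_bW_{b+1}=2/(\pi(b+1))$. This yields the first bound. The second holds because $P_b(x)$, by Hoeffding's inequality, and $g_b(x)$ both lie in $[0,e^{-2x^2/b}]$.
\end{proof}

\subsection{The number of coins given the conditional sum}
Let $w_j=\t_j(1-\t_j)$. Let $(\tilde\xi_j,\tilde\e_j)$ be an independent copy of $(\xi_j,\e_j)$. Let $Y_j$ be independent of $S'$ and have the law of $\tilde\xi_j-\xi_j$ given $\{\tilde\e_j=1,\e_j=0\}$. This event has probability $w_j$; if $w_j=0$ put $Y_j=0$. By symmetry, $w_j\E Y_j^2\le\frac12\E(\tilde\xi_j-\xi_j)^2=\Var\xi_j$. The Cauchy--Schwarz inequality then gives
\begin{equation}\label{Y}
\sum_jw_j\E|Y_j|\le\s'\sqrt\Theta.
\end{equation}

\begin{lemma}\label{key}
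For every $x\in\frac12\Z$ and either choice of sign,
$$\pm\E\big[(B-\Theta)\one_{\{S'=x\}}\big]\le\sum_jw_j\big(\P\{S'\pm Y_j=x\}-p(x)\big)+6\,p(x)\log\frac1{p(x)}.$$
\end{lemma}

\begin{proof}
We use only the independence of the pairs $(\xi_j,\e_j)$. Replacing each $\e_j$ by $1-\e_j$ exchanges the two signs, so we treat the plus sign. Let $l_j$ and $r_j$ be the mass functions of $\sum_{i\le j}\xi_i$ and $\sum_{i>j}\xi_i$, and let $q_j=l_{j-1}*r_j$. Define
\begin{align*}
\alpha_j(a,b)&=\sum_z\Big(\sqrt{l_{j-1}(z-a)}-\sqrt{l_{j-1}(z-b)}\Big)^2r_j(x-z),\\
\alpha_j^*(a,b)&=\sum_z\Big(\sqrt{r_j(z-a)}-\sqrt{r_j(z-b)}\Big)^2l_{j-1}(x-z).
\end{align*}

We first show that
\begin{equation}\label{ent}
\sum_j\E\alpha_j(\xi_j,\tilde\xi_j)\le2p(x)\log\frac1{p(x)},
\end{equation}
and likewise for $\alpha_j^*$. Let $\chi(y)=y\log y$. A bounded variable $Z\ge0$ satisfies $\Var\sqrt Z\le\E\chi(Z)-\chi(\E Z)$. Indeed, by homogeneity we may take $\E Z=1$, and then $\chi(y)\ge2y-2\sqrt y$ gives $\E\chi(Z)\ge2(1-\E\sqrt Z)\ge1-(\E\sqrt Z)^2$.

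Apply this to $Z=l_{j-1}(z-\xi_j)$, whose mean is $l_j(z)$. Multiply by $r_j(x-z)$ and sum over $z$. Since $\E r_j(\cdot-\xi_j)=r_{j-1}$, we get
$$\E\alpha_j(\xi_j,\tilde\xi_j)\le2(T_{j-1}-T_j),\qquad T_j=\sum_z\chi(l_j(z))\,r_j(x-z).$$
Now $T_0=0$ and $T_n=\chi(p(x))$, so \eqref{ent} follows. For $\alpha_j^*$, reverse the order of the summands.

Next we use the identity
$$(U^2-u^2)(V^2-v^2)+2(U-u)^2v^2+2u^2(V-v)^2=(UV-uv)^2+(Uv+uV-2uv)^2\ge0.$$
Fix $a,b,d\in\frac12\Z$ and take
$$u^2=l_{j-1}(s),\quad U^2=l_{j-1}(s+a-b),\quad v^2=r_j(x-s-a),\quad V^2=r_j(x-s-d).$$
Summing over $s$ gives
$$q_j(x+a-b-d)-q_j(x-b)-q_j(x-d)+q_j(x-a)\ge-2\alpha_j(a,b)-2\alpha_j^*(a,d).$$
Averaging over $d$ with the law of $\xi_j$, we obtain
\begin{equation}\label{semi}
q_j(x-b)-q_j(x-a)\le p(x+a-b)-p(x)+2\alpha_j(a,b)+2\,\E\alpha_j^*(a,\xi_j).
\end{equation}

Finally,
$$\E\big[(\e_j-\t_j)\one_{\{S'=x\}}\big]=\E\big[\tilde\e_j(1-\e_j)\big(q_j(x-\tilde\xi_j)-q_j(x-\xi_j)\big)\big].$$
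Insert \eqref{semi} with $a=\xi_j$ and $b=\tilde\xi_j$. Since $\alpha_j$ is symmetric, the right side is at most
$$w_j\big(\P\{S'+Y_j=x\}-p(x)\big)+\E\alpha_j(\xi_j,\tilde\xi_j)+2\,\E\alpha_j^*(\xi_j,\tilde\xi_j).$$
Sum over $j$ and use \eqref{ent}.
\end{proof}

\section{Proof of Theorem \ref{main} and Corollary \ref{cor}}

\noindent{\it Step 1.} ({\it Reduction}) By Lemma \ref{easy} we may assume $H\le1/10$. Then $1/\s\le1.1$, so $\Delta\le\min(1,\Theta^{-1/2})$. This is at most $3e^{-\Theta/35}$ when $\Theta\le100$. So we also assume $\Theta\ge100$.

Fix $k\in\Z$. We have $\P\{S=k\}=\E P_B(k-S')$, and $k-S'\in\Z+B/2$. Put
$$F(x)=\partial_bg_b(x)\big|_{b=\Theta}=\Theta^{-3/2}\phi''(2x/\sqrt\Theta),\qquad R(b,x)=P_b(x)-g_\Theta(x)-(b-\Theta)F(x).$$
Then
\begin{equation}\label{split}
\P\{S=k\}=\E g_\Theta(k-S')+\E\big[(B-\Theta)F(k-S')\big]+\E R(B,k-S').
\end{equation}

\smallskip\noindent{\it Step 2.} ({\it Main term}) Let $N$ be normal with mean $\mu$ and variance $\s'^2$. Integration by parts shows that for absolutely continuous $f$,
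\begin{equation}\label{ibp}
|\E f(S')-\E f(N)|\le H\|f'\|_1.
\end{equation}
Since $g_\Theta$ is the centered normal density of variance $\Theta/4=\s^2-\s'^2$, we get
\begin{equation}\label{e1}
\Big|\E g_\Theta(k-S')-\frac1\s\phi\Big(\frac{k-\mu}\s\Big)\Big|\le\frac{4\phi(0)H}{\sqrt\Theta}\le\frac{1.6H}{\sqrt\Theta}.
\end{equation}

\smallskip\noindent{\it Step 3.} ({\it Covariance term}) Let $f\ge0$ be integrable and absolutely continuous, with $f'$ integrable. The derivative of the density of $N$ is bounded by $\phi(1)/\s'^2$. With \eqref{ibp}, this gives for every real $y$
$$|\E f(S'+y)-\E f(S')|\le2H\|f'\|_1+\phi(1)\|f\|_1|y|/\s'^2.$$
Also $p(x)\le2H<1/e$, so $p(x)\log(1/p(x))\le2H\log(1/H)$. Multiply the inequalities of Lemma \ref{key} by $f(x)$, sum over $x$, and use \eqref{Y}. We obtain
\begin{equation}\label{cov}
\big|\E[(B-\Theta)f(S')]\big|\le2\Theta H\|f'\|_1+\frac{\phi(1)\sqrt\Theta}{\s'}\|f\|_1+12H\log\frac1H\sum_{x\in\frac12\Z}f(x).
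\end{equation}
We apply this to the positive and negative parts of $F(k-\cdot)$ and add. Here
$$\|F\|_1=\frac{2\phi(1)}\Theta\le\frac1{2\Theta},\qquad\|F'\|_1=\frac{2\phi(0)+8\phi(\sqrt3)}{\Theta^{3/2}}\le\frac{1.52}{\Theta^{3/2}},$$
and $\sum_{x\in\frac12\Z}|F(x)|\le2\|F\|_1+\|F'\|_1\le1.16/\Theta$. Since $1/\s'\le11H$, we conclude that
\begin{equation}\label{e2}
\big|\E[(B-\Theta)F(k-S')]\big|\le\frac{4.4H}{\sqrt\Theta}+\frac{14H\log(1/H)}\Theta.
\end{equation}

\smallskip\noindent{\it Step 4.} ({\it Remainder}) Let $A=\{|B-\Theta|\le\Theta/4\}$. We use the inequality $\sum_{x\in\frac12\Z}e^{-x^2/v}\le1+2\sqrt{\pi v}$.

Suppose $|b-\Theta|\le\Theta/4$. Lemma \ref{bin} and $\min(y,z)\le y^{7/8}z^{1/8}$ give
$$|P_b(x)-g_b(x)|\le0.66\,\Theta^{-21/16}e^{-x^2/(5\Theta)}\qquad(x\in\Z+b/2).$$
As $p\le2H$, it follows that
\begin{equation}\label{e3}
\E\one_A\,|(P_B-g_B)(k-S')|\le2H\cdot0.66\cdot8.03\,\Theta^{-13/16}\le\frac{3H}{\sqrt\Theta}.
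\end{equation}

With $z=2x/\sqrt b$ we have $\partial_b^2g_b(x)=(z^4-6z^2+3)g_b(x)/(4b^2)$, and $|z^4-6z^2+3|\le4e^{z^2/4}$. By Taylor's formula, for $|b-\Theta|\le\Theta/4$,
$$|g_b(x)-g_\Theta(x)-(b-\Theta)F(x)|\le0.82\,(b-\Theta)^2\,\Theta^{-5/2}e^{-4x^2/(5\Theta)}.$$
By \eqref{bern}, for every $x$,
$$\E\big[(B-\Theta)^2\one_A\one_{\{S'=x\}}\big]\le\int_0^\infty\min\big(2H,2e^{-6y/(13\Theta)}\big)\,dy=\frac{13}3\,\Theta H\log\frac eH.$$
Summing over $x$, and using $H\le1/10$, we get
\begin{equation}\label{e4}
\E\one_A\,|(g_B-g_\Theta-(B-\Theta)F)(k-S')|\le0.82\cdot4.07\cdot\frac{13}3\,\frac{H\log(e/H)}\Theta\le\frac{21H\log(1/H)}\Theta.
\end{equation}

For $y\ge\Theta/4$, the right side of \eqref{bern} is at most $2e^{-3y/26}$. Hence $\P(A^c)\le2e^{-\Theta/35}$ and $\E|B-\Theta|\one_{A^c}\le\Theta e^{-\Theta/35}$. Since $|R(b,x)|\le1+0.4\,\Theta^{-3/2}|b-\Theta|$, we have
\begin{equation}\label{e5}
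\E\one_{A^c}|R(B,k-S')|\le3e^{-\Theta/35}.
\end{equation}

\smallskip\noindent{\it Step 5.} ({\it Conclusion}) Inserting \eqref{e1} and \eqref{e2}--\eqref{e5} into \eqref{split} proves Theorem \ref{main}.

For the corollary, the case $\Theta<1$ follows from Lemma \ref{easy}. If $\Theta\ge1$, then $H\log(1/H)\le\sqrt\Theta\max(H,e^{-\sqrt\Theta})$, which gives the displayed bounds. If $\s\le e^{\sqrt\Theta}$, then $e^{-\sqrt\Theta}\le\min(1,1/\s')\le11H$ by Lemma \ref{easy}. \qed

\section{Proof of Theorem \ref{opt}}

Let $m=\lceil\theta\rceil$, and let $K$ be a large absolute constant. We write $\mathcal B_N,\mathcal B_N'$ for independent binomial variables with parameters $(N,1/2)$.

\subsection{The case $\log(1/\eta)\le K\sqrt\theta$}
Let $N=\lceil\eta^{-2}\rceil$ and let $\beta_1,\dots,\beta_m$ be further independent fair Bernoulli variables. Take $X_1=\ell\mathcal B_N+\beta_1$ with a large integer $\ell$, and $X_j=\beta_j$ for $2\le j\le m$. Then $\Theta=m/2$. As $\ell\to\infty$, $H$ tends to the Kolmogorov distance between the standardized $\mathcal B_N$ and the normal law, which is of order $N^{-1/2}\asymp\eta$. The Gaussian term in $\Delta$ tends to $0$, so
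\begin{equation}\label{comb}
\Delta\longrightarrow\max_i\P\{\mathcal B_N=i\}\,\max_i\P\{\mathcal B_m'=i\}\asymp\eta/\sqrt\theta.
\end{equation}
In the present case this is the required lower bound.

\subsection{The case $\log(1/\eta)>K\sqrt\theta$}
We make $S'$ as close to normal as the lattice allows, while many coins disappear at once when a carry occurs in a binary expansion.

Let $M=8m$ and $T=2^rM$, where the integer $r$ is chosen so that $T^{-2}\le\eta<4T^{-2}$. For large $\theta$ we have $r\asymp\log(1/\eta)$ and $cK\sqrt m\le r\le m$. Let $\zeta^1$ be uniform on $\{-1,0,1\}$. Let $\zeta^0$ equal $\pm2$ with probability $1/16$ each, and $0$ otherwise. We take the following independent summands:
\begin{itemize}
\item $m$ copies of $\zeta^1$;
\item for $0\le i<r$, the variable $2^iMb_i+\zeta_i^{b_i}$, where $b_i$ is a fair bit and $\zeta_i^0,\zeta_i^1$ are copies of $\zeta^0,\zeta^1$ independent of $b_i$;
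\item the variable $TG+U$, where $G=\lfloor TZ\rfloor$, $Z$ is standard normal, and $U$ is independent of $Z$ and uniform on $\{0,\dots,M-1\}$.
\end{itemize}
Their characteristics $\t_X$ are $2/3$, $1/3$ and $1-1/M$. So $\Theta\asymp m$.

The variable $J=\sum2^ib_i$ is uniform on $\{0,\dots,2^r-1\}$. The construction of Section 2 acts separately on each cluster of neighbouring atoms. It leaves $\zeta^0$ unchanged, and it turns $\zeta^1$ into a symmetric variable bounded by $1$ with variance $\frac23-\frac14\cdot\frac23=\frac12=\Var\zeta^0$. Therefore
$$S=TG+MJ+U+N_J,\qquad S'=TG+MJ+U'+N_J'.$$
Here $|U'-U|\le1/2$, and $G$, $(U,U')$ and $(J,N_J,N_J')$ are independent. Given $J$, each of $N_J$ and $N_J'$ is a sum of $m+r$ independent symmetric variables bounded by $2$, and is bounded by $3m$. The conditional variance of $N_J'$ is $(m+r)/2$, whatever the value of $J$.

\smallskip\noindent{\it The size of $H$.} We use the mean central limit theorem \cite[Corollary 4.2]{CGS}. It says that a sum of independent centered variables $Z_i$ with total variance $v$ is within Wasserstein distance $C\sum\E|Z_i|^3/v$ of the centered normal law of variance $v$. So the conditional laws of $N_J'$ are within Wasserstein distance $C$ of one another.

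Let $N^*$ have one of these laws and let $U^*$ be uniform on $[0,M]$, both independent of everything else. Put
$$S''=TG+MJ+U^*+N_J',\qquad S^*=TG+MJ+U^*+N^*.$$
Given $(G,J)$, the distribution functions of $S''$ and $S^*$ at a point $x$ differ by at most $C/M$, since that of $U^*$ is $1/M$-Lipschitz. They agree unless $TG+MJ\in[x-2M,x+M]$, an event of probability at most $4\cdot2^{-r}/T$. So the unconditional distribution functions differ by $O(T^{-2})$.

The distribution function of $TG+MJ+U^*$ is the linear interpolation of $\Phi(x/T^2)$ at the multiples of $T$. It is therefore within $O(T^{-2})$ of $\Phi(x/T^2)$. Adding $N^*$ changes the latter function by $O(m/T^4)$. Finally, $S'$ and $S''$ can be coupled at distance at most $2$. Hence
$$\P\{S'<x\}=\Phi(x/T^2)+O(T^{-2})\quad\text{uniformly in }x.$$

We have $G+\frac12=TZ-\psi(TZ)$, where $\psi(x)=x-\lfloor x\rfloor-\frac12$ has a bounded primitive. Integration by parts gives $\E[TZ\,\psi(TZ)]=O(1)$, so $\Var G=T^2+O(1)$. Thus $\mu=-1/2$ and $\s'^2=T^4+O(T^2)$. It follows that $H=O(T^{-2})$. Lemma \ref{easy} gives the reverse bound, so $H\asymp T^{-2}\asymp\eta$.

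\smallskip\noindent{\it The size of $\Delta$.} Let $0\le k\le3m$. The event $S=k$ forces $(G,J)=(0,0)$ or $(G,J)=(-1,2^r-1)$. Let $N^0$ and $N^1$ have the conditional laws of $N_J$ in these two cases. Since $\P\{G=0\}=\P\{G=-1\}\asymp1/T$, we have
$$\P\{S=k\}=\frac{\P\{G=0\}}T\Big(1+\P\{N^0\le k\}-\P\{N^1\le k\}\Big).$$
For $k=3m$ the bracket equals $1$. The variances of $N^0$ and $N^1$ are $\frac23m+\frac12r$ and $\frac23m+\frac23r$. By the Berry--Esseen theorem, for $k=\lfloor\sqrt m\rfloor$ the bracket is at least $1+cr/m-C/\sqrt m$. This is at least $1+cr/(2m)$ when $K$ is large. The Gaussian term in $\Delta$ varies by only $O(m/T^4)=O(1/(mT^2))$ between these two points. Hence
$$\Delta\ge\frac{cr}{mT^2}\asymp\frac{\eta\log(1/\eta)}\theta,$$
which is the required bound in this case. \qed

\section{Proof of Theorem \ref{mom}}

Let $Z_j=(X_j-\E X_j)/\s$, with characteristic function $\varphi_j$ and variance $s_j^2$. Put $\lambda_j=\E Z_j^2(|Z_j|\wedge1)$, so that $\Lambda=\sum\lambda_j$. Set
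$$\varphi=\prod_j\varphi_j,\qquad u(t)=\sum_j\big(1-|\varphi_j(t)|^2\big),\qquad a=\frac{\sqrt{\Theta/2}}\s,\qquad\omega=\Lambda^{2/3}+\frac1{1+\Theta}.$$
Then $|\varphi|\le e^{-u/2}$ and $\gamma=\Lambda/a$. Inequality \eqref{m1} reads $\pi\s\Delta\le\gamma(1+C\omega)$.

\begin{lemma}\label{u}
The even function $\sqrt u$ is subadditive, $u(t)\le t^2$, and $a\le1$. Moreover:

{\rm(a)} $u(t)\ge2a^2t^2/\pi^2$ for $0\le t\le\pi\s$, and $u(t)\ge a^2t^2(1-Ct^2/\s^2)$ for all $t$;

{\rm(b)} $\sqrt{u(t)}\ge t\,(1-\Lambda\max(2,t/\pi))$ for $t\ge0$;

{\rm(c)} $u''(t)\ge2-\Lambda^{2/3}(8+u(t))$.
\end{lemma}

\begin{proof}
Let $\tilde Z_j$ be an independent copy of $Z_j$. Let $Y$ have the law $\frac12\sum_jy^2\,\P\{Z_j-\tilde Z_j\in dy\}$. Then
$$u(t)=4\,\E\frac{\sin^2(tY/2)}{Y^2},\qquad u''(t)=2\,\E\cos tY.$$
The first formula gives $u(t)\le t^2$ and, by Minkowski's inequality, the subadditivity of $\sqrt u$. Since $|y|\wedge1$ is subadditive, and $Z_j^2$ and $|Z_j|\wedge1$ are positively correlated,
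$$\E(|Y|\wedge1)\le\sum_j\E(Z_j-\tilde Z_j)^2(|Z_j|\wedge1)=\sum_j\big(\lambda_j+s_j^2\,\E(|Z_j|\wedge1)\big)\le2\Lambda.$$
From $|\sin w|\ge|w|(1-|w|/\pi)_+$ and Jensen's inequality we get $\sqrt{u(t)}\ge t\,(1-\E\min(1,t|Y|/2\pi))$. This proves (b). For $0<y\le1$,
$$1-\E\cos tY\le y^2u(t)/2+2\,\P\{|Y|>y\}\le y^2u(t)/2+4\Lambda/y.$$
The choice $y=\Lambda^{1/3}$ proves (c).

The first part of (a) follows from \eqref{cf}. For the second, split each level set $\{k:\P\{X_j=k\}>y\}$ into maximal runs of consecutive integers. This represents the law of $X_j$ as a mixture of uniform laws on runs. If $\nu$ is the length of the random run, then $\t_{X_j}=\E(1-1/\nu)$. Cut each run with $\nu\ge6$ into blocks of lengths $3$, $4$ or $5$. The uniform law on a block of length $i\le5$ has variance $v=(i^2-1)/12$, and $v\ge\frac12(1-1/\nu)$ in every case. The squared modulus of its characteristic function is at most $1-vt^2(1-Ct^2)$. By Jensen's inequality,
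$$1-|\E e^{itX_j}|^2\ge\tfrac12\t_{X_j}t^2(1-Ct^2).$$
Summing over $j$ proves (a). Letting $t\to0$ in (a) shows $a\le1$.
\end{proof}

Let $\Lambda_0\le1/4$ be a small absolute constant. If $\Lambda>\Lambda_0$, both \eqref{m1} and \eqref{m2} follow from $\Delta\le\Theta^{-1/2}$ and $\gamma\ge\Lambda$. So assume $\Lambda\le\Lambda_0$. By (b),
\begin{equation}\label{sep}
\sqrt{u(t)}\ge\tfrac12\min(t,\pi/\Lambda-t),\qquad0\le t\le\pi/\Lambda.
\end{equation}
Put $t_0=\pi/(2\Lambda)$. Since $u(2\pi\s)=0$, we have $t_0\le\pi\s$. By Fourier inversion, $\pi\s\Delta\le I_1+I_2$, where
$$I_1=\int_0^{t_0}|\varphi(t)-e^{-t^2/2}|\,dt+\int_{t_0}^\infty e^{-t^2/2}\,dt,\qquad I_2=\int_{t_0}^{\pi\s}e^{-u(t)/2}\,dt.$$

\smallskip\noindent{\it Step 1.} ({\it Low frequencies}) We have $|e^{iz}-1-iz+z^2/2|\le\min(|z|^3/6,0.6z^2)$. For the second bound, the real part is at most $z^2/2$ and the imaginary part at most $z^2/\pi$ in modulus. Also $s_j^2\le\lambda_j+\lambda_j^{2/3}\le2\lambda_j^{2/3}$. Hence for $t\ge0$,
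$$\sum_j|\varphi_j(t)-e^{-s_j^2t^2/2}|\le\Lambda\max(t^3/6,0.6t^2)+\Lambda^{4/3}t^4/2.$$
Both $|\varphi_j|$ and $e^{-s_j^2t^2/2}$ are at most $\exp(-\frac12(1-|\varphi_j|^2))$, and $1-|\varphi_j|^2\le\min(1,2\Lambda^{2/3}t^2)$. Replacing the factors one at a time and using (b), we get on $[0,t_0]$
$$\frac{|\varphi(t)-e^{-t^2/2}|}\Lambda\le\Big(\max\big(\tfrac{t^3}6,0.6t^2\big)+\tfrac{\Lambda^{1/3}t^4}2\Big)\exp\Big(\min\big(\tfrac12,\Lambda^{2/3}t^2\big)-\tfrac{t^2}2\big(1-\Lambda\max(2,\tfrac t\pi)\big)^2\Big).$$
The right side depends only on $t$ and $\Lambda$, and is at most $C(1+t^4)e^{-t^2/8}$. As $\Lambda\to0$, its integral over $[0,t_0]$ tends to
$$\int_0^\infty\max(t^3/6,0.6t^2)\,e^{-t^2/2}\,dt\le\int_0^\infty(0.6t^2+t^4/86)\,e^{-t^2/2}\,dt<0.8.$$
Thus $I_1\le0.9\Lambda$ if $\Lambda_0$ is small enough.

\smallskip\noindent{\it Step 2.} ({\it A rough bound for level sets}) Let $E=\{t\in[0,\pi\s]:u(t)\le r^2\}$, and let $Q(r)$ be the measure of $E\cap[t_0,\pi\s]$. Then $I_2=\int_0^\infty Q(r)\,re^{-r^2/2}\,dr$. By subadditivity and \eqref{sep},
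\begin{equation}\label{gap}
\text{two points of $E$ are at distance at most $4r$ or at least $\pi/\Lambda-4r$.}
\end{equation}
In the same way, $E$ meets an interval of length $t_0$ in a set of diameter at most $4r$. By (a), $E\subset[0,\sqrt2\,\gamma r\,t_0]$. Hence $Q(r)\le6\gamma r^2$, and $Q(r)=0$ for $r<1/(\sqrt2\gamma)$. Therefore
\begin{equation}\label{rough}
I_2\le6\gamma\Big(2+\frac1{2\gamma^2}\Big)e^{-1/(4\gamma^2)}.
\end{equation}
This proves \eqref{m2}. If $\gamma$ is below a suitable absolute constant, then \eqref{rough} gives $I_2\le\gamma/10$. As $\Lambda\le\gamma$, inequality \eqref{m1} follows in that case. Otherwise $I_1\le C\gamma\Lambda\le C\gamma\omega$, and it remains to prove $I_2\le\gamma(1+C\omega)$.

\smallskip\noindent{\it Step 3.} ({\it The sharp bound for level sets}) Since $\int_0^\infty\frac12r^3e^{-r^2/2}\,dr=1$, it suffices to prove
\begin{equation}\label{fine}
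Q(r)\le\tfrac12\gamma r^2\big(1+C\omega(1+r^2)\big).
\end{equation}
Let $\delta=C'\omega(1+r^2)$, with $C'$ a large absolute constant. If $\delta>1/4$, then \eqref{fine} follows from Step 2. So let $\delta\le1/4$. Then $4r\le\delta\pi/\Lambda<t_0$ and $u(\pi\s)\ge\Theta>r^2$. By (a), points of $E$ satisfy $t^2/\s^2\le\pi^2r^2/\Theta$. So (a) and (c) give
$$u(t)\ge(1-\delta)a^2t^2\ \text{ on }E,\qquad u''(t)\ge2(1-\delta)\ \text{ whenever }u(t)\le25r^2.$$

If two points of $E$ are within $4r$, then $\sqrt u\le5r$ between them. So $u$ is convex there, and the whole segment lies in $E$. By \eqref{gap}, $E$ is a union of compact intervals $E_0,E_1,\dots$, in increasing order, of length at most $4r$ and separated by at least $(1-\delta)\pi/\Lambda$. The interval $E_0$ contains $0$ and does not reach $t_0$.

For $k\ge1$ let $t_k$ minimize $u$ on $E_k$. Then $u'(t_k)=0$ and $t_k\ge k(1-\delta)\pi/\Lambda$. For $t\in E_k$,
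$$r^2\ge u(t)\ge(1-\delta)\big(a^2t_k^2+(t-t_k)^2\big).$$
Put $R^2=r^2/(1-\delta)$ and $h=(1-\delta)\pi/\gamma$. We obtain
$$Q(r)\le\sum_{k\ge1}2\sqrt{(R^2-k^2h^2)_+}\le\frac2h\int_0^R\sqrt{R^2-y^2}\,dy=\frac{\gamma r^2}{2(1-\delta)^2}.$$
This proves \eqref{fine}, and with it \eqref{m1}.

\smallskip\noindent{\it Step 4.} ({\it The constant}) Let $X_1,\dots,X_m$ be uniform on $\{0,1,\ell,\ell+1\}$, with $m\ge2$ and $\t_j=\t_{X_j}=1/2$. Then $S$ has the law of $\ell\mathcal B_m+\mathcal B_m'$. As $\ell\to\infty$, we have $\Lambda/\sqrt\Theta\to\sqrt2/m$. As in \eqref{comb}, $\Delta\to\max_i\P\{\mathcal B_m=i\}^2$, which is asymptotic to $2/(\pi m)$. Letting $m\to\infty$, we get $\Lambda\to0$, $\Theta\to\infty$ and $\Delta\sqrt\Theta/\Lambda\to\sqrt2/\pi$. \qed

\section{Concluding Remarks and Open Problems.}

\subsection{Summands without a Bernoulli part}
Up to constants, Steps 1 and 2 of Section 5 use $\Theta$ only through the bound $u(t)\ge\Theta t^2/(\pi\s)^2$ on $[0,\pi\s]$. Indeed, this bound implies both $\Theta\le C\s^2$ and $\Delta\le C\Theta^{-1/2}$. Consider Mukhin's characteristic
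$$\mathcal H=\inf_{1/4\le d\le1/2}\sum_j\E\langle d(X_j-\tilde X_j)\rangle^2,$$
where $\tilde X_j$ is an independent copy of $X_j$ and $\langle\cdot\rangle$ is the distance to $\Z$. We have $u\ge8\mathcal H$ on $[\pi\s/2,\pi\s]$, and $u(2t)\le4u(t)$. So the bound above holds with $8\mathcal H$ in place of $\Theta$, and
$$\Delta\le C\Lambda/\sqrt{\mathcal H}.$$
This applies to weighted sums in which every $\t_{X_j}$ vanishes. It improves the estimate $\Delta\le CL\s/\mathcal H$ of \cite[Theorem 5]{Mu}, in the form quoted in \cite{GW}, where $L$ is the classical Lyapunov ratio.

\subsection{Constants}
We have not optimized the numerical constants in Theorem \ref{main}, and we do not claim that its last term is sharp. Theorem \ref{mom} identifies the best constant only in the limit $\Lambda\to0$, $\Theta\to\infty$.

\smallskip\noindent{\bf Problem.} Does $\Delta_n\le\frac{\sqrt2}\pi\,L/\sqrt{\Theta_n}$ hold for all independent lattice variables with finite third moments?

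\end{document}
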